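\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Invariant hypersurfaces of outer billiards]{Invariant hypersurfaces of outer billiards: existence and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth closed hypersurface of positive curvature in $\R^{2n}$ is invariant under some outer billiard map. Tables that have an invariant hypersurface are $C^\infty$-dense, and the hypersurface can be placed close to the table or arbitrarily far from it. Thus the rigidity found by Berger and Gruber for caustics has no counterpart for outer billiards. Invariant hypersurfaces of periodic points exist for every rational rotation number. Requiring many of them restores rigidity: for $n\ge2$, a centrally symmetric table near the ball that has one for every large even period is a ball up to a linear symplectic map. This is a local Birkhoff theorem for outer billiards in higher dimensions.
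\end{abstract}

\maketitle

\section{Introduction}

By the string construction, every plane oval is a caustic of a one-parameter family of Birkhoff billiards. In higher dimensions this fails completely: Berger \cite{Berger} and Gruber \cite{Gruber} showed that a table with a caustic is an ellipsoid. Planar outer billiards have an analogue of the string construction, the area construction \cite{Tab}. They also have invariant curves far from any smooth table of positive curvature, by KAM theory \cite{Moser,Douady}. In $\R^{2n}$ with $n\geq2$, KAM tori do not separate the phase space, and a barrier for the orbits has to be an invariant hypersurface.

Tables with a circle of unitary symmetries can have such hypersurfaces because of a conservation law. The first examples of another kind were found by Berezovik and Bialy \cite{BB}: a smooth symplectically self-polar body has an invariant hypersurface of $4$-periodic points. These bodies are very special, and they are the only further examples that we know of in the literature.

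In this paper we show that invariant hypersurfaces are abundant. Theorem~\ref{thm:area} extends the area construction to all dimensions: \emph{every} smooth convex hypersurface of positive curvature is invariant for a one-parameter family of tables. Nothing is assumed about its characteristic flow, which may be chaotic. Theorem~\ref{thm:far} gives the counterpart at infinity. Any table acquires an invariant hypersurface at distance of order $R$ after a perturbation smaller than every power of $1/R$. Its limiting shape is the symplectic polar of the symmetrized table, which governs the motion at infinity according to Albers, Chavez Caliz and Tabachnikov \cite{ACT}.

We then turn to hypersurfaces of periodic points. Theorem~\ref{thm:examples} constructs, for each rational rotation number, an infinite-dimensional family of centrally symmetric tables that have one. In contrast, Theorem~\ref{thm:rigid} states that for $n\geq2$ a centrally symmetric table near the ball with such hypersurfaces for all large even periods is a linear symplectic image of a ball.

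The last result belongs to the circle of the Birkhoff conjecture. For planar Birkhoff billiards, local versions were proved in \cite{ADK}, and in \cite{HKS,Koval} under assumptions near the boundary only. A solution for tables with a collar of caustics is given in \cite{OpenAI}. For planar symplectic and outer billiards see \cite{Tsod} and \cite{Bialy}. We follow \cite{ADK} in using resonances to bound Fourier coefficients. That method says nothing about the low harmonics, which in higher dimensions form an infinite-dimensional space. We remove them by a topological argument. To second order, periodicity forces certain sections of vector bundles over $\C P^{n-1}$ to have constant length, while these sections must have zeros.

\section{Preliminaries}

We identify $\R^{2n}$ with $\C^n$ and write $J$ for multiplication by $i$, $\langle\cdot,\cdot\rangle$ for the real inner product, and $\Sph$ for the unit sphere. Put $\omega(u,v)=\langle Ju,v\rangle$ and $\lambda=\frac12\omega(z,dz)$, so that $d\lambda=\omega$. The symplectic polar of a convex body $X$ is $X^\omega=\{y:\omega(x,y)\le1\text{ for all }x\in X\}$.

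A \emph{table} is a convex body $X$ whose boundary is $C^\infty$-smooth and has positive curvature. We describe it by its support function $h$, which is homogeneous of degree one. Tables are compared by the norms $\|\cdot\|_k$ of $C^k(\Sph)$. For $p\ne0$, the point of $\partial X$ with outer normal $p$ is $\nabla h(p)$, and $Jp$ is the characteristic direction there. Both maps $p\mapsto\nabla h(p)\mp Jp$ are diffeomorphisms of $\R^{2n}\setminus\{0\}$ onto $\R^{2n}\setminus X$. The outer billiard map is the symplectomorphism given by
\begin{equation}\label{eq:T}
T(\nabla h(p)-Jp)=\nabla h(p)+Jp,
\end{equation}
see \cite{Tab}. This definition commutes with dilations and linear symplectic maps.

An \emph{invariant hypersurface} of $X$ is a closed connected $C^1$-hypersurface $Y$ such that $X$ lies in the bounded component of $\R^{2n}\setminus Y$ and $T(Y)=Y$. The region between $X$ and $Y$ is then invariant too. We call $Y$ \emph{$q$-periodic} if $T^q=\id$ on $Y$.

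All our constructions rest on one identity. It is known in semiclassical analysis, where it says that a chord is the symplectic gradient of the area it cuts off \cite{Berry,Ozorio}.

\begin{lemma}\label{lem:chord}
Let $a,b\colon\Sigma\to\R^{2n}$ be smooth maps of a manifold with $b^*\lambda-a^*\lambda=d\tau$. Put
\[
x=\tfrac12(a+b),\qquad p=-\tfrac12J(b-a),\qquad S=\tau-\tfrac12\omega(a,b).
\]
Then $\langle p,dx\rangle=-\frac12dS$. In particular, suppose that $S$ is constant, that $x$ is a diffeomorphism onto an open part of the boundary of a table, and that $p$ points transversally outwards. Then $T\circ a=b$ for this table.
\end{lemma}

\begin{proof}
We have
\[
4\langle p,dx\rangle=\omega(da+db,\,b-a)=d\,\omega(a,b)-2(b^*\lambda-a^*\lambda)=-2\,dS.
\]
Under the additional assumptions $p$ is an outer normal at $x$, so $x=\nabla h(p)$. Since $a=x-Jp$ and $b=x+Jp$, the claim follows from \eqref{eq:T}.
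\end{proof}

\section{Invariant hypersurfaces}

We begin with the area construction.

\begin{theorem}\label{thm:area}
Let $K\subset\R^{2n}$ be a table. There is a smooth family of tables $X_\epsilon$, $0\le\epsilon<\epsilon_0$, with $X_0=K$, such that $Y=\partial K$ is an invariant hypersurface of $X_\epsilon$ for every $\epsilon>0$. The outer billiard map moves each point of $Y$ forward along its characteristic, and the arc bounds symplectic area $\epsilon^3$ together with its chord. If $K$ is real-analytic, so are the $X_\epsilon$.
\end{theorem}

\begin{proof}
Put the origin inside $K$, and let $\Phi^t$ be the Reeb flow of $\lambda|_Y$. Along a trajectory, $\dot y=cJ\nu$, where $\nu$ is the outer unit normal and $c>0$. Since the curvature is positive,
\[
\kappa:=\omega(\dot y,\ddot y)=-c\langle\nu,\ddot y\rangle>0.
\]
Differentiating $\omega(y,\dot y)=2$ twice gives $\omega(y,\dddot y)=-\kappa$. By Taylor's formula, the area between an arc and its chord is
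\[
S(y,t)=2t-\tfrac12\omega(\Phi^{-t}y,\Phi^ty)=\tfrac23\kappa(y)t^3+O(t^5).
\]
Thus $S=t^3\sigma(y,t)$ with $\sigma$ smooth and positive near $t=0$. By the implicit function theorem, the equation $t\sigma^{1/3}=\epsilon$ has a solution $t_\epsilon(y)$ that is smooth in $(\epsilon,y)$, vanishes for $\epsilon=0$, and is positive for $\epsilon>0$.

For small $\epsilon$ the maps $a(y)=\Phi^{-t_\epsilon(y)}y$ and $b(y)=\Phi^{t_\epsilon(y)}y$ are diffeomorphisms of $Y$. The Reeb flow preserves $\lambda|_Y$, so
\[
a^*\lambda=\lambda-dt_\epsilon,\qquad b^*\lambda=\lambda+dt_\epsilon .
\]
Lemma~\ref{lem:chord} applies with $\tau=2t_\epsilon$ and $S=\epsilon^3$. The midpoint map $x$ depends smoothly on $\epsilon$ and is the inclusion of $Y$ at $\epsilon=0$. Hence it parametrizes the boundary of a table $X_\epsilon$, which lies in the interior of $K$ for $\epsilon>0$. The vector $p=t_\epsilon(c\nu+O(\epsilon))$ points outwards. Therefore $T\circ a=b$, and $T(Y)=Y$. All the steps preserve analyticity.
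\end{proof}

Far from the table, $T$ is close to $-\id$. We therefore compose the motion along characteristics with an involution close to $-\id$, chosen to match the odd part of the support function.

\begin{theorem}\label{thm:far}
Let $X\subset\R^{2n}$ be a table with support function $h$. There are smooth families of tables $X_\epsilon$ and $K_\epsilon$, $0\le\epsilon<\epsilon_0$, with $K_0=(\frac12(X-X))^\omega$, such that $\epsilon^{-1}\partial K_\epsilon$ is an invariant hypersurface of $X_\epsilon$ for every $\epsilon>0$. The support functions $h_\epsilon$ of $X_\epsilon$ satisfy
\[
\|h_\epsilon-h\|_k=O(\epsilon^N)\quad\text{for all }k\text{ and }N.
\]
\end{theorem}

\begin{proof}
We first construct the families with $N=1$. Write $h(-Jz)=H(z)+G(z)$ with $H$ even and $G$ odd. Then $K_0=\{H\le1\}$, and this is a table. Let $\Phi^t$ and $\Psi^t$ be the flows of $\xi_H=J\nabla H$ and $\xi_G=J\nabla G$, considered for small times near $Y_0=\partial K_0$. The field $\xi_H$ is odd, $\xi_G$ is even, and
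\begin{equation}\label{eq:fields}
\xi_H(z)+\xi_G(z)=-\nabla h(-Jz).
\end{equation}
By homogeneity, $\omega(z,\xi_H)=H$ and $\omega(z,\xi_G)=G$. Cartan's formula gives $(\Psi^t)^*\lambda=\lambda-\frac t2dG$, and likewise for $\Phi^t$ and $H$.

For a small function $t$ on $Y_0$, put
\[
a(y)=\Psi^{-\epsilon}(-\Phi^{t}y),\qquad b(y)=\Psi^{-\epsilon}(\Phi^{-t}y).
\]
Both maps take $Y_0$ to the boundary of $K_\epsilon$, which we define by $\partial K_\epsilon=\Psi^{-\epsilon}(Y_0)$. The maps $y\mapsto\Phi^{\pm t(y)}y$ pull $\lambda|_{Y_0}$ back to $\lambda\pm\frac12dt$. Since $G$ is odd, we get $b^*\lambda-a^*\lambda=d\tau$ with
\[
\tau=-t+\tfrac\epsilon2\bigl(G(\Phi^{-t}y)+G(\Phi^ty)\bigr).
\]
Up to $O(t^2+\epsilon^2)$, we have $a=-y+w$ and $b=y+w$, where $w=-t\xi_H(y)-\epsilon\xi_G(y)$. To the same accuracy, $\omega(a,b)=2t+2\epsilon G(y)$. Hence the function $S$ of Lemma~\ref{lem:chord}, viewed as a function of $(y,t,\epsilon)$, is
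\[
S=-2t+O(t^2+\epsilon^2).
\]
The equation $S=-2\epsilon$ therefore has a smooth solution $t=t_\epsilon(y)=\epsilon+O(\epsilon^2)$.

With this choice, $a$ and $b$ are diffeomorphisms onto $\partial K_\epsilon$. The map $(a+b)/(2\epsilon)$ extends smoothly to $\epsilon=0$, where it equals $\nabla h(-Jy)$ by \eqref{eq:fields}. So it parametrizes the boundaries of a smooth family of tables $X_\epsilon$ with $X_0=X$. The vector $-\frac12J(b-a)$ tends to the outer normal $-Jy$. Applying Lemma~\ref{lem:chord} to $a/\epsilon$ and $b/\epsilon$, we see that $\epsilon^{-1}\partial K_\epsilon$ is invariant.

It remains to improve the order of contact. Let $\mathcal A(\epsilon,h)$ be the support function of the table just constructed. It is smooth in $\epsilon$ and in any parameters on which $h$ depends smoothly, and $\mathcal A(0,h)=h$. Suppose that $g_\epsilon$ is a polynomial in $\epsilon$ with $g_0=h$ and
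\[
\mathcal A(\epsilon,g_\epsilon)=h+\epsilon^Nv+O(\epsilon^{N+1}).
\]
We have $\mathcal A(\epsilon,g_\epsilon+sv)=\mathcal A(\epsilon,g_\epsilon)+sv+O(|s|\epsilon+s^2)$ in every $C^k$-norm. Replacing $g_\epsilon$ by $g_\epsilon-\epsilon^Nv$ thus makes the error $O(\epsilon^{N+1})$. Induction and Borel's lemma give a smooth family $g_\epsilon$ for which $\mathcal A(\epsilon,g_\epsilon)-h$ vanishes to infinite order at $\epsilon=0$. We apply the construction to $g_\epsilon$.
\end{proof}

\begin{corollary}\label{cor:dense}
For every $R>0$, the tables that have a smooth convex invariant hypersurface surrounding the ball of radius $R$ are $C^\infty$-dense among all tables. For each of them, every orbit that meets this ball is bounded.
\end{corollary}

\section{Periodic hypersurfaces}\label{sec:rigid}

The outer billiard map of the unit ball $B$ is $z\mapsto e^{2i\psi}z$, where $\cos\psi=1/|z|$. So $B$ has periodic hypersurfaces of all periods $q\geq3$. We show that this property locally characterizes it.

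\begin{theorem}\label{thm:rigid}
Let $n\ge2$ and $q_0\geq4$. There is an integer $r$ such that for every $M>0$ there is $\delta>0$ with the following property. Let $X=-X\subset\R^{2n}$ be a table whose support function satisfies $\|h-1\|_r\le M$ and $\|h-1\|_1\le\delta$. Suppose that $X$ has a $q$-periodic invariant hypersurface for every even $q\ge q_0$. Then $X=cA(B)$ for some $c>0$ and $A\in\operatorname{Sp}(2n,\R)$.
\end{theorem}

No assumption is made on the rotation numbers or on the shape of the hypersurfaces. The proof occupies the rest of the section.

Write $h(p)=|p|+f(p)$. We may assume that
\begin{equation}\label{eq:norm}
f\perp1\quad\text{and}\quad f\perp Q\quad\text{in }L^2(\Sph)
\end{equation}
for all holomorphic quadratic forms $Q$. Indeed, let $P$ be a symmetric operator that anticommutes with $J$. Then $e^P$ is symplectic, and the forms $\langle Pp,p\rangle$ are exactly the forms $\operatorname{Re}Q$. The support function of $ce^PX$ is $c\,h(e^Pp)$. For $X=B$, its derivative with respect to $(c,P)$ at $(1,0)$ is $\dot c+\langle\dot Pp,p\rangle$ on $\Sph$. So the inverse function theorem gives \eqref{eq:norm} with $|c-1|+|P|=O(\delta)$. This changes $M$ and $\delta$ only in a controlled way.

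Put $\epsilon=\|f\|_1$. We must show that $\epsilon=0$. The notation $O(\epsilon^{\gamma-})$ means a bound $C\epsilon^{\gamma-\eta}$, where $C=C(n,q_0,r,M)$ and $\eta=\eta(n,q_0,r)$ tends to $0$ as $r\to\infty$. By Sobolev embedding and interpolation, functions with $\|g\|_r\le C$ satisfy $\|g\|_2\le C'\|g\|_{L^2}^{1-(n+2)/r}$. For such functions,
\begin{equation}\label{eq:interp}
\|g\|_{L^2}=O(\epsilon^{\gamma-})\quad\Longrightarrow\quad\|g\|_2=O(\epsilon^{\gamma-}).
\end{equation}
In particular, $\|f\|_2=O(\epsilon^{1-})$.

Expand $f$ along the Hopf circles:
\[
f=\sum_{k\text{ even}}F_k,\qquad F_k(e^{i\theta}p)=e^{ik\theta}F_k(p),\qquad F_{-k}=\overline{F_k}.
\]
Then $\|F_k\|_j\le C\|f\|_j$ for $j\leq r$, and $\|F_k\|_0\le C|k|^{-r}$ for $k\neq0$.

We encode an orbit $z_j=T^jz_0$ by the vectors $p_j$ with $z_j=\nabla h(p_j)-Jp_j$. In the next lemma the constants depend only on $n$.

\begin{lemma}\label{lem:near}
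There is $c_0>0$ with the following property. If $q^5\epsilon\le c_0$ and $T^qz_0=z_0$, then
\[
p_j=te^{2ij\phi}u+O(q^4\epsilon),\qquad u=\frac{p_0}{|p_0|},\quad t=\tan\phi,\quad\phi=\frac{\pi m}q,
\]
for an integer $0<m<q/2$ that depends continuously on the periodic point $z_0$.
\end{lemma}

\begin{proof}
Write $p_j=\tan\psi_j\cdot u_j$ with $u_j\in\Sph$ and $0<\psi_j<\pi/2$, and put $\rho_j=1/\cos\psi_j\geq1$. The two expressions for $z_{j+1}$ given by \eqref{eq:T} yield
\[
\rho_{j+1}e^{-i\psi_{j+1}}u_{j+1}=\rho_je^{i\psi_j}u_j+O(\epsilon).
\]
Hence $\rho_j=\rho_0+O(q\epsilon)$ for all $j$, and
\begin{equation}\label{eq:u}
u_{j+1}=e^{i(\psi_j+\psi_{j+1})}u_j+O(\epsilon/\rho_0).
\end{equation}
Going once around the orbit, we get $\sum_{j=0}^{q-1}\psi_j=\pi m+O(q\epsilon/\rho_0)$ with an integer $0\le m\le q/2$. This integer is continuous in $z_0$.

If $m=0$, then all $u_j$ are $O(q\epsilon)$-close to $u_0$. This contradicts $\sum p_j=0$, which follows from $z_{j+1}-z_j=2Jp_j$. If $m=q/2$, then
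\[
\frac q{2\rho_0}\le\sum\cos\psi_j\le\sum\Bigl(\frac\pi2-\psi_j\Bigr)=O(q\epsilon/\rho_0),
\]
which is also impossible. Thus $\sin\phi$ and $\cos\phi$ are at least $1/q$.

The mean of the $\psi_j$ is $\phi+O(\epsilon)$, and their cosines differ from each other by $O(q\epsilon)$. So $\cos\psi_j=\cos\phi+O(q\epsilon)$. It follows that $\psi_j=\phi+O(q^2\epsilon)$ and $\tan\psi_j=t+O(q^4\epsilon)$. Finally, \eqref{eq:u} gives $u_j=e^{2ij\phi}u+O(q^3\epsilon)$, and $t\le q$.
\end{proof}

We use a discrete form of Clarke's dual action \cite{Clarke}. Consider the space of $q$-periodic sequences $p=(p_j)$ with zero mean, with the inner product $(p,p')=\frac1q\sum\langle p_j,p_j'\rangle$. Let $Lp$ be the sequence $x$ with zero mean such that $x_{j+1}-x_j=J(p_j+p_{j+1})$. On sequences $e^{2\pi ilj/q}v$ the operator $L$ is multiplication by $\cot(\pi l/q)$. So $L$ is symmetric and $\|L\|\le q$. Put
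\[
E(p)=\frac1q\sum_{j=0}^{q-1} h(p_j)-\frac12(Lp,p).
\]
For a $q$-periodic orbit, \eqref{eq:T} shows that $\nabla h(p_j)-(Lp)_j$ does not depend on $j$. Hence the orbit is a critical point of $E$.

Let $Y$ be a $q$-periodic invariant hypersurface, and let $q^5\epsilon\le c_0$. Since $Y$ is a connected $C^1$-manifold, \emph{$E$ and $\phi$ are the same for all orbits on $Y$}. Moreover, \emph{every $u\in\Sph$ occurs as $p_0/|p_0|$ for an orbit on $Y$}, because the ray $\nabla h(u)-sJu$, $s>0$, must cross $Y$.

Denote by $E_0$ the action for the ball. The sequence $p^0_j=te^{2ij\phi}u$ is a critical point of $E_0$, and $E_0(p^0)=t/2$.

Let $K$ be the largest even integer less than $q_0$, and put
\[
f^*=\sum_{0<|k|\le K}F_k .
\]

\begin{lemma}\label{lem:first}
We have $\|f-f^*\|_2=O(\epsilon^{2-})$.
\end{lemma}

\begin{proof}
Let $q\ge q_0$ be even and $q^5\epsilon\le c_0$. If $c_0$ is small enough, then $|p_j-p_j^0|\le t/2$, and the Hessian of $E_0$ is $O(q)$ on the segment from $p^0$ to $p$. Lemma~\ref{lem:near} gives
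\[
E(p)=\frac t2+\frac tq\sum_jf(e^{2ij\phi}u)+O(q^9\epsilon^2).
\]
Since $t\ge1/q$, we conclude that
\[
\sum_{k:\ q\mid km}F_k(u)=\text{const}+O(q^{10}\epsilon^2)\quad\text{on }\Sph.
\]
Taking the $q$-th Fourier coefficient along Hopf circles, we get $\|F_q\|_0\le Cq^{10}\epsilon^2$. This estimate also holds when $q^5\epsilon>c_0$, since $\|F_q\|_0\le C\epsilon$. Taking the zeroth coefficient for one fixed $q$, and using \eqref{eq:norm}, we get $\|F_0\|_0=O(\epsilon^2)$.

For $|k|\ge q_0$ and $\eta=12/(r+10)$, we now have
\[
\|F_k\|_0\le C(|k|^{10}\epsilon^2)^{1-\eta}|k|^{-r\eta}=C|k|^{-2}\epsilon^{2-2\eta}.
\]
It remains to sum over $k$ and apply \eqref{eq:interp}.
\end{proof}

To control $f^*$ we compute the next term of the action. For $u\in\Sph$ and $k>0$, let $V_k^+(u)$ and $V_k^-(u)$ be the orthogonal projections onto $(\C u)^\perp$ of the vectors $2\,\partial F_k/\partial\bar p$ and $2\,\partial F_{-k}/\partial\bar p$ at $u$. Then
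\begin{equation}\label{eq:equiv}
V_k^\pm(e^{i\theta}u)=e^{i(1\pm k)\theta}V_k^\pm(u).
\end{equation}
Define
\begin{align*}
\mu_k(\phi)&=2k\cot\phi\cot k\phi-\cot^2\phi-\frac{k^2\cos^2\phi}{\sin^2k\phi},\\
\nu_k^\pm(\phi)&=-\tfrac12\bigl(\cos^2\phi\pm\sin\phi\cos\phi\cot k\phi\bigr),
\end{align*}
and
\[
W_u(\phi)=F_0(u)+\sum_{k=2,4,\dots,K}\Bigl(\mu_k(\phi)|F_k(u)|^2+\sum_\pm\nu_k^\pm(\phi)|V_k^\pm(u)|^2\Bigr).
\]

\begin{lemma}\label{lem:second}
Fix a prime $\ell>2K+2$. Let $\phi=\pi m/(2\ell)$ be the angle of the $2\ell$-periodic invariant hypersurface. If $\epsilon$ is small enough, then
\[
W_u(\phi)-W_{u'}(\phi)=O(\epsilon^{3-})\quad\text{for all }u,u'\in\Sph,
\]
where the constant may depend on $\ell$.
\end{lemma}

\begin{proof}
Since $0<m<\ell$, we have $l\phi\notin\frac\pi2\mathbb Z$ for $0<|l|<\ell$. Put $\theta_j=2j\phi$. The sequences $e^{i(1\pm k)\theta_j}$, for even $0<k\le K$, have zero mean and are pairwise orthogonal.

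Let $p=p^0+v$ be an orbit on the hypersurface with $p_0/|p_0|=u$, so that $v=O(\epsilon)$. Let $\mathcal H$ be the Hessian of $E_0$ at $p^0$, viewed as an operator on sequences with zero mean. Let $g$ be the sequence $\nabla f^*(p^0_j)$. The critical point equation, Taylor's formula and Lemma~\ref{lem:first} give $\mathcal Hv+g=O(\epsilon^{2-})$ and
\[
E(p)=\frac t2+\frac tq\sum_jf(e^{i\theta_j}u)+(g,v)+\frac12(\mathcal Hv,v)+O(\epsilon^{3-}),
\]
where $q=2\ell$. Below we find $v^*=O(\epsilon)$ with $\mathcal Hv^*+g=0$. Then
\begin{align*}
(g,v)+\tfrac12(\mathcal Hv,v)&=\tfrac12(g,v^*)+\tfrac12\bigl(\mathcal H(v-v^*),v-v^*\bigr)\\
&=\tfrac12(g,v^*)+O(\epsilon^{3-}).
\end{align*}

We solve for $v^*$ one $k$ at a time. Put $F=F_k(u)$ and $y(\theta)=Fe^{ik\theta}+\bar Fe^{-ik\theta}$. By Euler's identity and \eqref{eq:equiv}, the gradient of $F_k+F_{-k}$ at $te^{i\theta}u$ is
\[
e^{i\theta}\bigl((y+iy')u+e^{ik\theta}V_k^+(u)+e^{-ik\theta}V_k^-(u)\bigr).
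\]
In particular, $g$ has zero mean. The Hessian of $|p|$ at $p^0_j$ is $t^{-1}\Pi_j$, where $\Pi_j$ is the projection onto the real orthogonal complement of $p^0_j$. So on the mode $e^{il\theta_j}$, the equation $\mathcal Hv^*+g=0$ reads
\begin{equation}\label{eq:mode}
v^*=t_l\,(t^{-1}\Pi v^*+g),\qquad t_l=\tan l\phi.
\end{equation}

Consider first the components orthogonal to $\C u$. For $l=1\pm k$, the coefficient of $v^*$ is $\frac{t\,t_l}{t-t_l}V_k^\pm$. Since
\[
\frac{t_l}{t-t_l}=\frac{\sin l\phi\,\cos\phi}{\sin(1-l)\phi}=2\nu_k^\pm(\phi),
\]
these components contribute $t\nu_k^\pm|V_k^\pm|^2$ to $\frac12(g,v^*)$.

We look for the component along $\C u$ in the form $e^{i\theta}(\alpha+i\beta)u$, with $\alpha=2\operatorname{Re}(Ae^{ik\theta})$ and $\beta=2\operatorname{Re}(De^{ik\theta})$. Then \eqref{eq:mode} becomes
\[
A\pm iD=t_{1\pm k}\bigl((1\mp k)F\pm iD/t\bigr).
\]
By the addition formula for the tangent, this system is solved by
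\[
A=(k\cot k\phi-\cot\phi)F,\qquad iD=\Bigl(\frac{k\sin\phi\cos\phi}{\sin^2k\phi}-\cot k\phi\Bigr)F.
\]
The contribution to $\frac12(g,v^*)$ is half the mean of $y\alpha+y'\beta$. It equals
\[
\operatorname{Re}\bigl(\bar F(A-ikD)\bigr)=t\mu_k|F|^2.
\]

Altogether,
\[
\frac{E(p)}t=\frac12+\frac1q\sum_jf(e^{i\theta_j}u)-F_0(u)+W_u(\phi)+O(\epsilon^{3-}).
\]
The left side does not depend on $u$, and $W_u$ is constant along Hopf circles. Averaging over the Hopf circle of $u$ turns the sum into $F_0(u)$, and the lemma follows.
\end{proof}

The next lemma is where the dimension enters.

\begin{lemma}\label{lem:zeros}
Let $n\ge2$. Then each $F_k$ with $k\ne0$ has a zero on $\Sph$, and so does $V_2^+$.
\end{lemma}

\begin{proof}
If $F_k$ had no zeros, then $F_k/|F_k|$ would have degree $k$ on a Hopf circle. This is impossible, since the circle is contractible in $\Sph$.

Suppose that $V_2^+$ has no zeros. Since $V_2^+(u)\perp u$, the map $V_2^+/|V_2^+|\colon\Sph\to\Sph$ is homotopic to the identity and has degree one. By \eqref{eq:equiv} it is invariant under multiplication by $e^{2\pi i/3}$. So it factors through a threefold covering of oriented manifolds, and its degree is divisible by $3$. This is a contradiction.
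\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The functions $1,\mu_k,\nu_k^\pm$, for even $0<k\le K$, span a finite-dimensional space $\mathcal V$ of rational functions of $e^{2i\phi}$. Their poles lie where $\sin k\phi=0$ for some $0<k\le K$. There is an integer $N$ such that a non-zero element of $\mathcal V$ has at most $N$ zeros in $(0,\pi/2)$.

Fix $N+1$ primes $\ell>2K+2$. The corresponding angles $\pi m/(2\ell)$ are distinct, are not poles, and range over a fixed finite set. The largest absolute value at these $N+1$ angles is a norm on $\mathcal V$. Hence Lemma~\ref{lem:second} gives
\begin{equation}\label{eq:V}
W_u-W_{u'}=O(\epsilon^{3-})\quad\text{in any fixed norm on }\mathcal V.
\end{equation}

Suppose that $K\ge4$. Among the functions spanning $\mathcal V$, only $\mu_K$ has a double pole at $\phi=\pi/K$. The coefficient of this pole is a linear functional on $\mathcal V$. Applying it to \eqref{eq:V}, we get
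\[
|F_K(u)|^2-|F_K(u')|^2=O(\epsilon^{3-}).
\]
By Lemma~\ref{lem:zeros} we may take $u'$ to be a zero of $F_K$. Then \eqref{eq:interp} gives $\|F_K\|_1=O(\epsilon^{3/2-})$. So all terms of $W_u$ with $k=K$ are $O(\epsilon^{3-})$, and \eqref{eq:V} remains true without them. Repeating the argument, we obtain
\[
\|F_k\|_1=O(\epsilon^{3/2-})\quad\text{for }k=K,K-2,\dots,4.
\]

Only $F_0$ and the terms with $k=2$ now remain in \eqref{eq:V}. Here
\[
\mu_2=-3,\qquad\nu_2^-=-\tfrac14,\qquad\nu_2^+=\tfrac14-\cos^2\phi.
\]
The coefficient of $\cos^2\phi$ gives $|V_2^+(u)|^2-|V_2^+(u')|^2=O(\epsilon^{3-})$. By Lemma~\ref{lem:zeros}, $V_2^+=O(\epsilon^{3/2-})$ everywhere.

The function $F_2|_\Sph$ is a section of the line bundle $\mathcal O(2)$ over $\C P^{n-1}$, and $V_2^+$ represents $\bar\partial F_2$ up to a constant factor. The holomorphic sections are the holomorphic quadratic forms, and $F_2$ is orthogonal to them by \eqref{eq:norm}. The $\bar\partial$-Laplacian has discrete spectrum, so $\|F_2\|_{L^2}\le C\|V_2^+\|_{L^2}$. By \eqref{eq:interp}, $\|F_2\|_1=O(\epsilon^{3/2-})$.

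Together with Lemma~\ref{lem:first}, these estimates give $\epsilon=\|f\|_1=O(\epsilon^{3/2-})$. For $r$ large this implies $\epsilon\le C\epsilon^{5/4}$. If $\delta$ is small enough, then $\epsilon=0$.
\end{proof}

\section{Examples}

No single period is enough for the conclusion of Theorem~\ref{thm:rigid}. For planar billiards this is known from \cite{BZ,GT}. The following construction extends the smooth $4$-periodic examples of \cite{BB} to all rotation numbers.

\begin{theorem}\label{thm:examples}
Let $n\ge2$, and let $m/q\in(0,\frac12)$ be in lowest terms. There is an open cap $U'\subset\Sph$ with the following property. For every sufficiently $C^\infty$-small function $g$ supported in $U'$, there is a centrally symmetric table $X$ with support function $1+g$ on $U'$ that has a smooth invariant hypersurface $Y$ of points of least period $q$. If $g\ne0$, then $X$ is not an ellipsoid. As $g\to0$, the table tends to $B$ and $T|_Y$ tends to multiplication by $e^{2\pi im/q}$.
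\end{theorem}

\begin{proof}
Put $\phi=\pi m/q$, $R=e^{2i\phi}$ and $r_0=1/\cos\phi$. Let $N\ge2$ be the least positive integer for which $\sigma=R^N$ equals $\pm1$. Choose concentric caps $U_0\Subset U_1\Subset U$ such that the $2N$ caps $\pm R^jU$, $0\le j<N$, have disjoint closures. Put $U'=RU_0$ and extend $g$ to an even function. Let $X'$ be the table with support function $1+g$, and $T'$ its outer billiard map. We shall modify $X'$ over $\pm U$ so that the orbits close up.

Fix a small $\eta>0$. On the contractible set
\[
\Omega=\{re^{-i\phi}u:\ u\in U,\ |r-r_0|<\eta\},
\]
consider the symplectic map $\Psi=\sigma(T')^{1-N}$. Let $x$ and $p$ be as in Lemma~\ref{lem:chord} for $a=\id$ and $b=\Psi$. Then $\langle p,dx\rangle=dP$ for a function $P$ on $\Omega$.

For $g=0$, the map $\Psi$ is multiplication by $e^{2i\chi}$, where $\chi=N\phi-(N-1)\arccos(1/r)$. In this case $x=\cos\chi\, e^{i\chi}z$ and $p=\tan\chi\cdot x$. At $r=r_0$ we have $\chi=\phi$, $|x|=1$ and
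\[
\frac{d|x|}{dr}=N\cos\phi>0.
\]
Thus $x$ is an embedding, and $P=P_0(r)$, where we may take $P_0(r_0)=0$ and have $P_0'>0$.

For general $g$, the map $\Psi$ is unchanged on the part of $\Omega$ where $u\notin\overline{U_1}$, because the orbits involved touch only the round part of $X'$. This part is connected since $n\ge2$, so we can normalize $P=P_0$ on it. For small $g$, the level set $\Sigma=\{P=0\}$ is a small, compactly supported perturbation of the cap $r_0e^{-i\phi}U$. Likewise, $x(\Sigma)$ is a small, compactly supported perturbation of $U$, with outer normal $p$. Replace the caps $\pm U$ of $\partial X'$ by $\pm x(\Sigma)$. We obtain a centrally symmetric table $X$, and $T=\Psi$ on $\Sigma$ by Lemma~\ref{lem:chord}.

For $z\in\Sigma$, the next $N-1$ reflections take place near $R^jU$, $1\le j<N$, where $X$ and $X'$ coincide. Hence
\[
T^Nz=(T')^{N-1}\Psi z=\sigma z.
\]
The $2N$ hypersurfaces $\pm T^j\Sigma$, $0\le j<N$, are small, compactly supported perturbations of disjoint caps of the sphere $r_0\Sph$. Together with the rest of this sphere, they form a smooth invariant hypersurface $Y$ on which $T^N=\sigma$. Since $T|_Y$ is close to $R$, every point of $Y$ has least period $q$. Finally, $\partial X$ shares an open piece with $\Sph$, so $X$ is not an ellipsoid unless $g=0$.
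\end{proof}

\section{Discussion and open questions}

\begin{question}
Corollary~\ref{cor:dense} provides one barrier at a time, so it does not prove that all orbits of the perturbed table are bounded. For $n\ge2$, are the tables with only bounded orbits dense?
\end{question}

\begin{question}
Does Theorem~\ref{thm:rigid} hold without central symmetry? The second-order argument does not decide this. The harmonic $k=1$ enters with the coefficient $\nu_1^+=-\cos^2\phi$. One learns only that $|V_1^+|^2+|V_2^+|^2$ is nearly constant, and these two sections need not have a common zero.
\end{question}

\begin{question}
Theorem~\ref{thm:rigid} is local. Is every table in $\R^{2n}$, $n\geq2$, with periodic invariant hypersurfaces of all large periods an affine symplectic image of a ball?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACT} P.~Albers, A.~Chavez Caliz, and S.~Tabachnikov. Outer symplectic billiard map at infinity. \emph{J. Mod. Dyn.}, 22:321--343, 2026.

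\bibitem{ADK} A.~Avila, J.~De Simoi, and V.~Kaloshin. An integrable deformation of an ellipse of small eccentricity is an ellipse. \emph{Ann. of Math.}, 184:527--558, 2016.

\bibitem{BZ} Yu.~Baryshnikov and V.~Zharnitsky. Sub-Riemannian geometry and periodic orbits in classical billiards. \emph{Math. Res. Lett.}, 13:587--598, 2006.

\bibitem{BB} M.~Berezovik and M.~Bialy. Outer billiards of symplectically self-polar convex bodies. arXiv:2501.12165.

\bibitem{Berger} M.~Berger. Sur les caustiques de surfaces en dimension 3. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 311:333--336, 1990.

\bibitem{Berry} M.~V. Berry. Semi-classical mechanics in phase space: a study of Wigner's function. \emph{Philos. Trans. Roy. Soc. London A}, 287:237--271, 1977.

\bibitem{Bialy} M.~Bialy. Integrable outer billiards and rigidity. \emph{J. Mod. Dyn.}, 20:51--65, 2024.

\bibitem{Clarke} F.~H. Clarke. A classical variational principle for periodic Hamiltonian trajectories. \emph{Proc. Amer. Math. Soc.}, 76:186--188, 1979.

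\bibitem{Douady} R.~Douady. Th\`ese de troisi\`eme cycle, Universit\'e Paris VII, 1982.

\bibitem{GT} D.~Genin and S.~Tabachnikov. On configuration spaces of plane polygons, sub-Riemannian geometry and periodic orbits of outer billiards. \emph{J. Mod. Dyn.}, 1:155--173, 2007.

\bibitem{Gruber} P.~M. Gruber. Only ellipsoids have caustics. \emph{Math. Ann.}, 303:185--194, 1995.

\bibitem{HKS} G.~Huang, V.~Kaloshin, and A.~Sorrentino. Nearly circular domains which are integrable close to the boundary are ellipses. \emph{Geom. Funct. Anal.}, 28:334--392, 2018.

\bibitem{Koval} I.~Koval. Local strong Birkhoff conjecture and local spectral rigidity of almost every ellipse. arXiv:2111.12171.

\bibitem{Moser} J.~Moser. Is the solar system stable? \emph{Math. Intelligencer}, 1:65--71, 1978.

\bibitem{OpenAI} OpenAI. Rigidity of smooth billiards with a continuous caustic collar. Preprint, github.com/openai/math, 2026.

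\bibitem{Ozorio} A.~M. Ozorio de Almeida. The Weyl representation in classical and quantum mechanics. \emph{Phys. Rep.}, 295:265--342, 1998.

\bibitem{Tab} S.~Tabachnikov. On the dual billiard problem. \emph{Adv. Math.}, 115:221--249, 1995.

\bibitem{Tsod} D.~Tsodikovich. Local rigidity for symplectic billiards. arXiv:2501.08849.

\end{thebibliography}

\end{document}
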